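# Intrinsic entropies without log-concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jog and Anantharam showed that the intrinsic volumes of the typical sets of a log-concave random variable have exponential growth rates, called intrinsic entropies. They asked whether log-concavity can be dropped. We extend intrinsic volumes to nonconvex sets by Kubota's formula and prove that the growth rates exist for every random vector with a density and finite entropy. No smoothness or tail condition is needed. The rates are given by a single-letter variational formula of Parisi type. The formula determines when the rates are finite and what their limits at the two endpoints are. For log-concave densities it reduces to a minimization over two numbers, and we show that this reduction fails in general.

## 1 Introduction

Let $X$ be a random vector in $\mathbb R^d$ with density $p=e^{-\Phi}$ and finite entropy $h(X)=\mathbb E\Phi(X)$. Put
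$$\mathcal T_n(\kappa):=\Big\{x\in(\mathbb R^d)^n:\ \sum_{i=1}^n\Phi(x_i)\le n\kappa\Big\}.$$
For $\kappa$ slightly above $h(X)$ these are the one-sided typical sets, and their volumes grow at a rate close to $h(X)$. When $p$ is log-concave they are convex, so they also have intrinsic volumes $V_0,\dots,V_{nd}$. Jog and Anantharam [8] introduced the *intrinsic entropies*
$$h_X(\theta):=\lim_{\epsilon\to0_+}\lim_{n\to\infty}\frac1n\log V_{\lfloor n\theta\rfloor}\big(\mathcal T_n(h(X)+\epsilon)\big),\qquad 0\le\theta\le d.\tag{1}$$

**Theorem 1.1** ([8]). *If $d=1$ and $p$ is log-concave, then the limit (1) exists and is continuous on $[0,1]$.*

Two later papers evaluate such limits.

1. **$\ell_p$ balls.** Kabluchko, Marynych and Prochno [9] computed the growth rates for these bodies from exact integral formulas.
2. **Orlicz balls.** Sadok [16] obtained a two-parameter formula for the sublevel sets of an even convex function on $\mathbb R$ that is $C^1$, and $C^2$ away from the origin.

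All these arguments depend on convexity. The first open problem in [8] asks for intrinsic entropies of distributions that are not log-concave, and mentions Federer's curvature measures [5] as a possible route. Those measures require regularity and can have negative total mass. We use Kubota's formula instead, which makes sense for every Borel set (see [10]).

**Definition 1.1.** For a Borel set $A\subseteq\mathbb R^N$, let
$$V_k(A):=c_{N,k}\,\mathbb E|P_EA|,\qquad c_{N,k}:=\binom Nk\frac{\omega_N}{\omega_k\omega_{N-k}}.$$
Here $P_E$ is the orthogonal projection onto a uniformly random $k$-dimensional subspace $E$, and $\omega_j$ is the volume of the unit ball of $\mathbb R^j$.

For convex bodies these are the usual intrinsic volumes. We always have $h_X(0)=0$. Also $h_X(d)=h(X)$, by the law of large numbers and Fekete's lemma.

**Remark 1.1.** Projections can see null sets, so we must fix a version of the density. We take $p$ finite and Borel, with $p(x)\le\operatorname{ess\,limsup}_{y\to x}p(y)$ for every $x$. Every density has such a version, and the version used in [8] is one. We write $p^0:=1_{\{p>0\}}$.

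Throughout, $Z$ denotes a standard Gaussian vector.

**Definition 1.2.** Let $\mathcal R$ be the set of finitely supported probability measures on $(0,\infty)$. For $\rho\in\mathcal R$ with atoms $t_1<\dots<t_r$, put $t_0:=0$ and $a_i:=\rho([t_i,\infty))$. For a nonzero function $w:\mathbb R^d\to[0,\infty)$, define
$$f_r(z):=\sup_x\Big\{\log w(x)+z\cdot x-\frac{t_r}2|x|^2\Big\},\qquad f_{i-1}(z):=a_i\log\mathbb E\exp\frac{f_i\big(z+\sqrt{a_i(t_i-t_{i-1})}\,Z\big)}{a_i}.\tag{2}$$
Set
$$W_\rho(w):=e^{f_0(0)},\qquad L(\rho):=\frac12\int\log\frac{2\pi}t\,d\rho(t).$$

When $\rho=\delta_{2\pi}$ and $w$ is the indicator of a convex body, $W_\rho(w)$ is the Wills functional in its Gaussian form [18]. Write $\overline w$ for the upper semicontinuous envelope of $w$, and put
$$\|w\|_*:=\sum_{j\in\mathbb Z^d}\ \sup_{j+[0,1)^d}w,\qquad \mathcal I:=\{\lambda\ge0:\|p^\lambda\|_*<\infty\}.$$

**Theorem 1.2.** *Let $X$ be any random vector in $\mathbb R^d$ with a density and finite entropy.*

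*(i) For every $\theta\in(0,d)$, both limits in (1) exist in $(-\infty,+\infty]$, and*
$$h_X(\theta)=\inf_{\lambda\ge0,\ \rho\in\mathcal R}\big\{\lambda h(X)+\log W_\rho(p^\lambda)+\theta L(\rho)\big\}.\tag{3}$$

*(ii) If $\mathcal I$ is empty, then $h_X=+\infty$ on $(0,d)$. Otherwise $h_X$ is finite, concave and continuous on $(0,d)$, and*
$$h_X(0_+)=\inf_{\lambda\in\mathcal I}\big\{\lambda h(X)+\log\sup p^\lambda\big\},\qquad h_X(d_-)=\inf_{\lambda\in\mathcal I}\Big\{\lambda h(X)+\log\int\overline{p^\lambda}\Big\}.$$

*(iii) In particular, if $p$ is upper semicontinuous and decays faster than every power of $|x|$, then $h_X$ is continuous on $[0,d]$.*

Part (iii) contains Theorem 1.1. The claims in the first two examples below are proved in Appendix C.

**Example 1.** If $p$ is log-concave, then one atom suffices in (3). Thus
$$h_X(\theta)=\inf_{\lambda\ge0,\ s>0}\Big\{\lambda h(X)+(d-\theta)\log s+\log\int\sup_x p(x)^\lambda e^{-\pi s^2|b-x|^2}\,db\Big\}.$$
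This gives a two-parameter formula in every dimension, without the smoothness assumed in [16].

**Example 2.** There are uniform distributions on finite unions of intervals for which the expression in Example 1 exceeds $h_X(1/2)$ by an arbitrarily large amount.

**Example 3.** For the standard Cauchy law, $\mathcal I=(1/2,\infty)$ and $h(X)=\log4\pi$. Hence $h_X(0_+)=\log2\ne h_X(0)$, so some tail condition is needed in (iii).

Our proof treats the projected volume as the zero-temperature limit of a fractional moment of a perceptron partition function. Variational formulas for quenched perceptron free energies were recently proved in [12] and [4]. We do not use those results, and we claim no novelty for the general spin-glass scheme. It combines interpolation [7, 6, 11], the cavity method [1], ultrametricity [13] and the cascade approach to fractional moments [17, 3].

Section 2 studies the right side of (3) and solves the finite-alphabet problem. We then prove Theorem 1.2 in three parts: the upper bound in Section 3, the lower bound in Section 4, and the endpoint behavior in Section 5. Section 6 lists open problems.

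## 2 A candidate function

Fix $\theta\in(0,d)$ and put
$$\mathcal P(w,\rho):=\log W_\rho(w)+\theta L(\rho),\qquad \Psi(\kappa):=\inf_{\lambda\ge0,\ \rho\in\mathcal R}\{\lambda\kappa+\mathcal P(p^\lambda,\rho)\}.$$
We will show that $\Psi(\kappa)$ is the growth rate of $V_{\lfloor n\theta\rfloor}(\mathcal T_n(\kappa))$.

### 2.1 Iterated Wills functionals

Write $\widetilde W_\rho:=e^{dL(\rho)}W_\rho$ and $v_\rho(t):=\rho((t,\infty))$. Let
$$\|\rho-\rho'\|:=\int_0^\infty|v_\rho-v_{\rho'}|\,\frac{dt}t,$$
which is the Kantorovich distance between the laws of $\log t$. The images of $\rho$ under $t\mapsto\min(t,T)$ and $t\mapsto\max(t,T)$ are denoted by $\rho\wedge T$ and $\rho\vee T$.

**Lemma 2.1** (Proof in Appendix A.1).

1. *$W_\rho$ is monotone, homogeneous, countably subadditive and translation invariant, and $W_\rho(1_{\{0\}})=1$. Moreover, $W_\rho(w)$ is the supremum of $W_\rho(w1_F)$ over finite sets $F$.*
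2. *$W_\rho(w)\ge\sup w$ and $\widetilde W_\rho(w)\ge\int\overline w$. Also, $W_\rho(w)<\infty$ if and only if $\|w\|_*<\infty$.*
3. *$\log W_{\rho'}(w)\le\log W_\rho(w)+\frac d2\int(v_{\rho'}-v_\rho)_+\,dt/t$. In particular, $\mathcal P(w,\cdot)$ is $d$-Lipschitz when it is finite.*
4. *If $\rho$ is supported in $(0,\tau]$ and $w(x)\le\sup_{|x'-x|\le\eta}w'(x')$ for all $x$, then $W_\rho(w)\le e^{\eta\sqrt{d\tau}}W_\rho(w')$.*
5. *If $w$ vanishes outside $\{|x|\le M\}$, then $W_{\rho\vee T}(w)\le W_\rho(w)\,\mathbb Ee^{M\sqrt T|Z|}$.*
6. *For Borel $w$ we have $\mathcal P(w,\rho)\ge\mathcal P(w_T,\rho\wedge T)$, where*
$$w_T(x):=\inf_{0\le s\le1/T}\mathbb E\sqrt{w(x+\sqrt sZ)\,w(x-\sqrt sZ)}.$$

By the theorems of Lebesgue, Lusin and Egorov, there are compact sets $K_1\subseteq K_2\subseteq\cdots$ of positive measure that exhaust $\{p>0\}$ up to a null set and have the following property. On each $K_j$, the function $\Phi$ is finite and continuous, and
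$$\mathbb E\min\big(1,|\Phi(x+Z/i)-\Phi(x)|\big)\to0\quad\text{uniformly on }K_j\text{ as }i\to\infty.\tag{4}$$

**Lemma 2.2** (Proof in Appendix A.2). *For $\kappa>\operatorname{ess\,inf}\Phi$,*
$$\sup_j\ \inf_{\lambda\ge0,\ \rho\in\mathcal R}\{\lambda\kappa+\mathcal P(p^\lambda1_{K_j},\rho)\}=\Psi(\kappa).$$

### 2.2 Finite alphabets

Let $k:=\lfloor n\theta\rfloor$, and let $G$ be a $k\times nd$ matrix with independent $\mathcal N(0,1/(\theta n))$ entries. Fix $\tau>0$, $m\in(0,1)$, and a function $w$ with finite support $S$. Define $W^m_\rho(w)$ by the recursion (2), started from
$$f_r(z)=m\log\sum_{x\in S}\big(w(x)e^{z\cdot x-t_r|x|^2/2}\big)^{1/m}.\tag{5}$$
Then $W_\rho\le W_\rho^m\le|S|^mW_\rho$. Let $\mathcal R_{m,\tau}$ consist of those $\rho\in\mathcal R$ whose largest atom is $\tau$ and has mass greater than $m$. Put
$$L_\tau(\rho):=L(\rho)+\frac12\int\Big(\frac t\tau-1\Big)d\rho(t).$$

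**Theorem 2.1.** *Let*
$$F_n:=\log\mathbb E\int_{\mathbb R^k}\Big(\sum_{x\in S^n}\big(w^{\otimes n}(x)\,e^{-\tau|y-Gx|^2/2}\big)^{1/m}\Big)^m dy.$$
*Then*
$$\lim_{n\to\infty}\frac{F_n}n=\Pi:=\inf_{\rho\in\mathcal R_{m,\tau}}\{\log W^m_\rho(w)+\theta L_\tau(\rho)\}.$$

Put $\beta:=\tau/m$ and $\nu:=w^{1/m}$. Both sides are unchanged when $w$ is translated (for $\Pi$, see (17)). So we may assume that $R(x,x'):=x\cdot x'/(\theta n)$ takes values in a fixed interval $[c_0,C_0]$ with $c_0>0$.

**Systems.** A *system* is a finite nonzero measure $\Gamma$ on a countable set, depending on a parameter that is integrated against a $\sigma$-finite measure $\mathbb E$. Its mass $\mathcal Z$ must satisfy $0<\mathbb E\mathcal Z^m<\infty$. It carries a positive semidefinite kernel $R$ with values in $[c_0,C_0]$, called the overlap.

The free energy of the system is $F:=\log\mathbb E\mathcal Z^m$. We write $\mathbf E$ for expectation under the probability measure proportional to $\mathcal Z^m\,\mathbb E$. We write $\langle\cdot\rangle$ for the average over independent samples $\sigma^1,\sigma^2,\dots$ from $\Gamma/\mathcal Z$, and $R_{ll'}:=R(\sigma^l,\sigma^{l'})$.

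Multiplying $\Gamma$ by a function $U$ of fresh variables, with integral $\mathbb E'$, adds $\log\mathbf E\mathbb E'\langle U\rangle^m$ to $F$. If $\log U$ is a centered Gaussian field whose covariance $C$ depends on a real parameter, then integration by parts gives
$$\partial F=\frac m2\,\mathbf E\langle\partial C_{11}-(1-m)\,\partial C_{12}\rangle.\tag{6}$$

To *add a row* is to take $U=e^{-u^2/(2\beta)}$ with $u(\sigma):=\beta(y-g(\sigma))$. Here $g$ is a centered Gaussian field with covariance $R$, and $y$ is integrated against Lebesgue measure. Thus $F_n$ is the free energy of $\nu^{\otimes n}$ after $k$ rows have been added.

The *mixture* of a system is the normalization of $\sum_\iota\xi_\iota\Gamma_{\omega_\iota}$, taken on disjoint copies of the state space, where $(\xi_\iota,\omega_\iota)$ is a Poisson process of intensity $m\xi^{-1-m}d\xi\otimes\mathbb E$. By the Poisson mapping theorem, the normalized copies are i.i.d. with the law of $\Gamma/\mathcal Z$ under $\mathbf E$. Their weights are independent of them and are Poisson–Dirichlet with parameter $m$.

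Let $\widehat R$ equal $R$ within a copy and $0$ between copies. Then $\widehat R_{12}=0$ with probability $m$. Samples conditioned to lie in one copy have law $\mathbf E\langle\cdot\rangle$.

**Cascades.** Given $m=\zeta_1<\dots<\zeta_r<1$, a *cascade* is the system of unnormalized Ruelle weights on $\mathbb N^{r-1}$ with parameters $\zeta_2,\dots,\zeta_r$. The root has level $1$, and $\alpha\wedge\alpha'\in\{1,\dots,r\}$ counts the common vertices of the paths to two leaves. The mixture is the Ruelle probability cascade with parameters $\zeta_1,\dots,\zeta_r$. In it, two samples lie in one copy and satisfy $\alpha^1\wedge\alpha^2\ge i$ with probability $1-\zeta_i$. We use two known facts.

**(F1)** ([14, Chapters 2 and 4], [15].) Attach independent marks to the vertices, with one law for each level. Let $X_r$ be a function of the marks along a path. Put $X_{i-1}:=\zeta_i^{-1}\log\mathbb E_ie^{\zeta_iX_i}$, where $\mathbb E_i$ integrates the mark at level $i$. If $X_0$ is finite, then multiplying the cascade by $e^{X_r}$ adds $mX_0$ to $F$ and preserves the law of the array $(\alpha^l\wedge\alpha^{l'})$. Given this array, the sampled marks form a branching Markov chain with transition densities $e^{\zeta_i(X_i-X_{i-1})}$. This fact is an iteration of the Poisson mapping theorem, which also allows a $\sigma$-finite law for the root mark.

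**(F2)** ([13], [14, Chapter 2].) Consider uniformly bounded, jointly exchangeable, positive semidefinite arrays that satisfy the Ghirlanda–Guerra identities, displayed in (19) below. The law of the off-diagonal entries of such an array is determined by the law of one entry, and depends continuously on it. The overlap arrays of Ruelle probability cascades satisfy these identities.

The cascade of $\rho\in\mathcal R_{m,\tau}$ has parameters $\zeta_i:=m/a_i$. Its *field* is the centered Gaussian process $z(\alpha)\in\mathbb R^d$ with covariance $\chi_{\alpha\wedge\alpha'}\mathrm{Id}$, where
$$\chi_i:=m^{-2}\int_0^{t_i}v_\rho(t)\,dt.$$
To *add a spin* is to multiply the cascade by $\sum_{x\in S}\nu(x)e^{z(\alpha)\cdot x-\beta|x|^2/2}$.

Conversely, suppose a cascade has overlap $q_{\alpha\wedge\alpha'}$, where $c_0\le q_1<\dots<q_r=\bar q\le C_0$. Let $\zeta(q)$ be the distribution function of $\widehat R_{12}$, and define
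$$\Lambda(q):=\frac1\beta+\int_{\min(q,\bar q)}^{\bar q}\zeta,\qquad \chi(q):=\frac1{m\Lambda(0)}+\int_0^q\Lambda^{-2}.\tag{7}$$
The numbers $t_i:=m/\Lambda(q_i)$ and $a_i:=m/\zeta_i$ define a measure $\rho\in\mathcal R_{m,\tau}$, which we call the measure of the cascade. Since $\Lambda'=-\zeta$ on $(0,\bar q)$, we have $\chi(q_i)=\chi_i$.

**Lemma 2.3** (Proof in Appendix B.1). *Consider a cascade with measure $\rho$.*

1. *Each added spin adds $\log W_\rho^m(w)$ to $F$, and each added row adds $L(\rho)$.*
2. *Adding rows preserves the law of $(R_{ll'})$. Given this array, the sequences $(u(\alpha^l))_l$ belonging to different rows are independent centered Gaussian sequences with covariance $\chi(R_{ll'})$.*
3. *Let $t(\cdot)$ and $\psi$ be the decreasing quantile functions of $\rho$ and of $\bar q-\widehat R_{12}$. For $m\le a\le1$,*
$$\frac am\int_{m/a}^1\psi=\int_0^a\Big(\frac1{t(b)}-\frac1\tau\Big)db.$$

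**Perturbation.** Let $\gamma_0,\gamma_1,\dots$ be independent and uniform on $[1,2]$. Let $h_j$, $j\ge1$, be independent centered Gaussian fields with covariances $(R/C_0)^j$. For fixed $\gamma$, we perturb a system by multiplying it by
$$\exp\Big(n^{1/2}\gamma_0R(\sigma,\sigma)+n^{1/4}\sum_{j\ge1}2^{-j}\gamma_jh_j(\sigma)\Big).$$
By (6), this changes $F$ by $O(\sqrt n)$. Call the perturbed system *good* if
$$\operatorname{Var}R_{11}+n^{-1/2}\sum_{j\ge1}2^{-j}\operatorname{Var}h_j(\sigma^1)\le n^{-1/4},\tag{8}$$
where the variances are taken under $\mathbf E\langle\cdot\rangle$.

**Lemma 2.4** (Proof in Appendix B.2). *Uniformly over systems, $\gamma$ gives a good system with probability $1-O(n^{-1/4})$. Every sequence of good systems with $n\to\infty$ has a subsequence along which $(R_{ll'})_{l,l'\ge1}$ converges in law. The limit is also the limit of the overlap arrays of a sequence of cascades with a common value of $\bar q$.*

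**Lemma 2.5** (Proof in Appendix B.3). *Add a fixed number of rows to a system. The increment of $F$, and each moment of the new variables $u$, are bounded uniformly over systems. If the overlap arrays of a sequence of systems converge in law, then the increments converge, and so do the joint laws of the overlaps and the new variables $u(\sigma^l)$ in the enlarged systems. These limits depend only on the limiting array law.*

**Proof of Theorem 2.1.**

*Upper bound.* Fix $\rho\in\mathcal R_{m,\tau}$, its cascade $\Gamma$, and independent copies $z_1,\dots,z_n$ of its field. For $s\in[0,1]$, give the pair $(x,\alpha)$ the weight
$$\Gamma(\alpha)\,\nu^{\otimes n}(x)\exp\Big(\sqrt s\sum_iz_i(\alpha)\cdot x_i-\frac{s\beta}2|x|^2\Big).$$
Use the overlap $R(x,x')$, add $j$ rows, and perturb. Let $F(j,s)$ be the resulting free energy minus that of $\Gamma$.

Let $\varphi(s)$ be the mean of $F(J,s)$ over $\gamma$ and over a Poisson variable $J$ of mean $(1-s)\theta n$. Lemmas 2.3 and 2.5 give
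$$\varphi(0)=F_n+O(\sqrt n),\qquad\varphi(1)=n\log W^m_\rho(w)+O(\sqrt n).$$
Moreover, $-\varphi'(s)/(\theta n)$ is the mean of
$$F(J+1,s)-F(J,s)-\frac{\partial_sF(J,s)}{\theta n}.\tag{9}$$
By (6),
$$\frac{\partial_sF}{\theta n}=\frac m2\,\mathbf E\big\langle(\chi_r-\beta)R_{11}-(1-m)\chi_{\alpha^1\wedge\alpha^2}R_{12}\big\rangle.$$
In particular, (9) is uniformly bounded.

In the mixture, let $B_i$ be the event that two samples lie in one copy and $\alpha^1\wedge\alpha^2\ge i$. Apply (F1), placing the rows and the perturbation in the root mark. It shows that $B_i$ has probability $1-\zeta_i$. We also have
$$m(\chi_i-\chi_{i-1})=\frac{t_i-t_{i-1}}{\zeta_i},\qquad\text{and hence}\qquad\chi_r-\beta=\sum_i(1-\zeta_i)(\chi_i-\chi_{i-1}).$$
Let $\psi$ be the decreasing quantile function of $Y:=\mathbf E\langle R_{11}\rangle-\widehat R_{12}$. Then
$$\frac{\partial_sF}{\theta n}=\sum_i\frac{t_i-t_{i-1}}{2\zeta_i}\,\mathbb E[Y1_{B_i}]\ \ge\ \sum_i\frac{t_i-t_{i-1}}{2\zeta_i}\int_{\zeta_i}^1\psi\ =:\ \Theta.$$

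For fixed $\rho$, the quantity $\Theta$ is a continuous function of the law of the overlap array. Evaluate it on a cascade with measure $\rho'$, and let $t(\cdot)$ and $t'(\cdot)$ be the decreasing quantile functions of $\rho$ and $\rho'$. Lemma 2.3(3) and the inequality $x\ge1+\log x$ give
$$\Theta=\frac12\int_0^1t(b)\Big(\frac1{t'(b)}-\frac1\tau\Big)db\ \ge\ L(\rho')-L_\tau(\rho).$$
So on every cascade, the increment from one row is at most $\Theta+L_\tau(\rho)$. By Lemmas 2.4 and 2.5 and passage to subsequences, the same bound holds up to $o(1)$, uniformly over good systems. The mean of (9) is therefore at most $L_\tau(\rho)+o(1)$, uniformly in $s$. Integrating in $s$ and minimizing over $\rho$ gives $\limsup F_n/n\le\Pi$.

*Lower bound.* Let $F_n(\gamma)$ be the perturbed free energy, and fix $N\ge1$. We claim that
$$\liminf_{n\to\infty}\mathbb E_\gamma\big[F_{n+N}(\gamma)-F_n(\gamma)\big]\ge N\Pi-C,\tag{10}$$
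with $C$ independent of $N$. Telescoping and letting $N\to\infty$ will then finish the proof.

By (6), we may replace the perturbation of the larger system with that of the smaller one, at a cost $O_N(n^{-1/2})$. The larger system has $k+b$ rows, where $|b-\theta N|\le1$. Put $\varrho:=n/(n+N)$. Its first $k$ rows have the form $\sqrt\varrho\,(G,G')$, where $G'$ consists of $Nd$ fresh columns distributed like those of $G$.

Substitute $\sqrt\varrho\,y$ for $y$ in these rows, and put $u:=\beta(y-Gx)\in\mathbb R^k$. The increment of free energy becomes
$$\frac k2\log\varrho+\log\int_{\mathbb R^b}\mathbf E\mathbb E'\langle U_n\rangle^m\,dy',\tag{11}$$
where
$$U_n(x):=\sum_{e\in S^N}\nu^{\otimes N}(e)\exp\Big(\frac{1-\varrho}{2\beta}|u|^2+\varrho\,u\cdot G'e-\frac{\beta\varrho}2|G'e|^2-\frac\beta2|y'-g(x,e)|^2\Big).$$
The $b$ coordinates of $g$ are independent Gaussian fields with covariance $R(x,x')+O(N/n)$.

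Keep one term $e$, use $\langle U\rangle^m\ge\langle U^m\rangle$, integrate in $y'$, and apply Jensen's inequality. This bounds (11) below uniformly in $n$ and $\gamma$. By Lemma 2.4, it therefore suffices to prove the bound in (10) along sequences $(n,\gamma)$ for which the system with $k-2$ rows is good.

Pass to a subsequence on which $b$ is constant and the conclusion of Lemma 2.4 holds. Let $\rho_j$ be the measures of the approximating cascades. Their functions $\chi^{(j)}$ from (7) converge uniformly to a continuous function $\chi$.

Now restore the two missing rows. By Lemmas 2.3(2) and 2.5, the overlap array keeps its limit. Moreover, the variables
$$\Xi_a:=u_a(x^l)\,u_a(x^{l'})-\chi(R_{ll'}),\qquad 1\le a\le k,$$
satisfy $\mathbf E\langle\Xi_k\Xi_{k-1}\rangle\to0$ and $\mathbf E\langle\Xi_k^2\rangle=O(1)$. The rows are exchangeable, so
$$\frac{u(x^l)\cdot u(x^{l'})}{\theta n}-\chi(R_{ll'})\to0\quad\text{in }L^2,\tag{12}$$
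also when $l=l'$.

The first term in (12) is the covariance of each coordinate of the Gaussian field $G'^{\mathsf T}u$. Also $|G'e|^2\to|e|^2$ in probability. Hence, for fixed $y'$, the sequence $(U_n(x^l))_l$ has the same limit law as $(U^{(j)}(\alpha^l))_l$. Here $U^{(j)}$ is the factor that adds $N$ spins and $b$ rows to the $j$th cascade, multiplied by $\exp(N\theta\chi^{(j)}(\bar q)/(2\beta))$.

It follows that, for every $K$, the moments of $\langle\min(U_n,K)\rangle$ and $\langle\min(U^{(j)},K)\rangle$ have the same limits. Furthermore, $\mathbb E'(U^{(j)})^2\le C_Ne^{-c|y'|^2}$ uniformly in $j$. This lets us remove the truncation on the cascades and integrate in $y'$.

We have $m\chi^{(j)}(\bar q)/\beta=\int(t/\tau)\,d\rho_j$ and $\frac k2\log\varrho\to-N\theta/2$. By Fatou's lemma and Lemma 2.3(1), the lower limit of (11) is at least
$$\liminf_j\Big[N\log W^m_{\rho_j}(w)+bL(\rho_j)+\frac{N\theta}2\int\Big(\frac t\tau-1\Big)d\rho_j\Big].$$
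Each $\rho_j$ is supported in $[m/(\beta^{-1}+C_0),\tau]$, so $|L(\rho_j)|\le C$. Since $|b-\theta N|\le1$, this proves (10). ∎

## 3 Proof of the main theorem: Part A

We first relate $G$ to orthogonal projections. Its row space $E$ is uniformly distributed and independent of $GG^{\mathsf T}$, and
$$|GA|=\det(GG^{\mathsf T})^{1/2}\,|P_EA|.$$
The determinant is $(\theta n)^{-k}$ times a product of independent chi-squared variables with $nd,\dots,nd-k+1$ degrees of freedom. Let $D_n$ be its mean. The law of large numbers and Stirling's formula give
$$\frac1n\log\frac{\det GG^{\mathsf T}}{D_n}\to0\ \text{ in probability},\qquad\sqrt{D_n}=c_{nd,k}\,e^{-n\theta/2+o(n)}.\tag{13}$$

**Theorem 3.1** (Part A). *For every $\kappa$, we have $\limsup\frac1n\log V_k(\mathcal T_n(\kappa))\le\Psi(\kappa)$.*

*Proof.* Fix $\eta>0$, and fix $\lambda$ and $\rho$ such that $w:=p^\lambda$ has $W_\rho(w)<\infty$. Choose a large $\tau$, and move a sufficiently small mass of $\rho$ to $\tau$. This gives a measure $\rho'$ with largest atom $\tau$, such that $\|\rho-\rho'\|\le\eta$ and $\int(t/\tau)\,d\rho'\le\eta$.

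For $x\in\delta\mathbb Z^d$, let $w^\delta(x)$ be the supremum of $w$ over $x+[0,\delta)^d$. Put $w^\delta=0$ off the grid. By Lemma 2.1, $w^\delta$ is summable, and $W_{\rho'}(w^\delta)\le e^\eta W_{\rho'}(w)$ for small $\delta$. Define
$$M(w_1,\dots,w_n):=\mathbb E\int\sup_x\prod_iw_i(x_i)\,e^{-\tau|y-Gx|^2/2}\,dy.$$

The event $\|G\|\le C_1:=2+\sqrt{d/\theta}$ depends only on $GG^{\mathsf T}$, and its probability tends to $1$. On this event, rounding $x$ to the grid moves $Gx$ by at most $C_1\delta\sqrt{nd}$. Also $w^{\otimes n}\ge e^{-n\lambda\kappa}$ on $\mathcal T_n(\kappa)$. For small $\delta$, (13) therefore gives
$$V_k(\mathcal T_n(\kappa))\,e^{-n\theta/2-o(n)}\le\mathbb E\big[\,|G\mathcal T_n(\kappa)|;\ \|G\|\le C_1\big]\le e^{n(\lambda\kappa+\eta)}M(w^\delta,\dots,w^\delta).$$

In each argument, $M$ is monotone, homogeneous, countably subadditive and translation invariant. So replacing one copy of $w^\delta$ with $w^\delta1_S$ loses at most the factor
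$$1+\frac{\sum_{x\notin S}w^\delta(x)}{\max_Sw^\delta}.$$
Choose a finite set $S$ for which this factor is at most $e^\eta$, and replace all $n$ copies.

For every $m$, the remaining quantity is at most the value of $e^{F_n}$ for the function $w^\delta1_S$. Apply Theorem 2.1 with $\rho'$, and let $m\to0$. Using Lemma 2.1(3), we obtain
$$\limsup\frac1n\log V_k(\mathcal T_n(\kappa))\le\lambda\kappa+\mathcal P(w,\rho)+O(\eta).\qquad∎$$

## 4 Proof of the main theorem: Part B

**Theorem 4.1** (Part B). *For $\kappa>\operatorname{ess\,inf}\Phi$, we have $\liminf\frac1n\log V_k(\mathcal T_n(\kappa))\ge\Psi(\kappa)$.*

For a finite set $A\subset\mathbb R^{nd}$, put
$$\mathcal S(A):=\int_{\mathbb R^k}e^{-\tau\operatorname{dist}(y,GA)^2/2}\,dy.$$
Our first lemma imposes the constraint that defines the typical set.

**Lemma 4.1.** *Let $S\subset\{p>0\}$ be finite, and let $\kappa>\kappa'>\min_S\Phi$. Then*
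$$\liminf\frac1n\log\mathbb E\,\mathcal S\big(S^n\cap\mathcal T_n(\kappa)\big)\ge\inf\{\lambda\kappa'+\mathcal P(p^\lambda1_S,\rho)\}-\frac\theta2,$$
*where the infimum is over $\lambda\ge0$ and over $\rho$ supported in $(0,\tau]$.*

*Proof.* For $\lambda\in\mathbb R$, let $\Pi(\lambda)$ be the limit in Theorem 2.1 for $w=e^{-\lambda\Phi}1_S$. It is convex by Hölder's inequality. We first show that it is differentiable.

Put $B:=\max_S|\Phi|$. The values of $e^{f_r/m}$ at $\lambda+s$ and $\lambda-s$ sum to at most $2\cosh(sB/m)$ times its value at $\lambda$. The recursion takes $L^{m/a_i}$ means of $e^{f_i/m}$. These means are superadditive, because $m/a_i<1$, so the same bound holds for $e^{f_0/m}$. Thus $\log W_\rho^m(w)-B^2\lambda^2/(2m)$ is concave in $\lambda$, for every $\rho\in\mathcal R_{m,\tau}$. Hence $\Pi(\lambda)-B^2\lambda^2/(2m)$ is concave too. Together with convexity, this makes $\Pi$ differentiable.

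Keeping a single configuration shows that $\Pi(\lambda)\ge-\lambda\min_S\Phi-C$. So $\lambda\kappa'+\Pi(\lambda)$ attains its minimum over $[0,\infty)$ at some $\lambda_0$. The number $\kappa_0:=-\Pi'(\lambda_0)$ satisfies $\kappa_0\le\kappa'$ and $\lambda_0\kappa_0=\lambda_0\kappa'$.

Fix $0<\delta<\kappa-\kappa'$. Restrict the sum in $e^{F_n}$, at $\lambda_0$, to the configurations with $\sum\Phi(x_i)>n(\kappa_0+\delta)$. The exponential rate of the result is at most
$$\Pi(\lambda_0-s)-s(\kappa_0+\delta),$$
which is less than $\Pi(\lambda_0)$ for small $s>0$. The configurations with $\sum\Phi(x_i)<n(\kappa_0-\delta)$ are handled in the same way.

Since $x\mapsto x^m$ is subadditive, the remaining configurations carry the full rate. They lie in $\mathcal T_n(\kappa)$, so
$$e^{n\Pi(\lambda_0)-o(n)}\le|S|^{mn}\,e^{-n\lambda_0(\kappa_0-\delta)}\,\mathbb E\,\mathcal S\big(S^n\cap\mathcal T_n(\kappa)\big).$$
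Let $\delta\to0$, use $W_\rho^m\ge W_\rho$ and $L_\tau\ge L-\frac12$, and then let $m\to0$. ∎

The next lemma passes from the smoothed volume to a true projection.

**Lemma 4.2.** *Let $A$ be finite and $T$ Borel, with $\mathbb P(x+\delta Z\in T)\ge c$ for all $x\in A$. For every $G$ of rank $k$, with row space $E$,*
$$\mathcal S(A)\le c^{-2}\det\Big(GG^{\mathsf T}+\frac2{\tau\delta^2}\mathrm{Id}\Big)^{1/2}|P_ET|.$$

*Proof.* Put $\Sigma:=\delta^2GG^{\mathsf T}/2$, and let $\phi_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. For $x\in A$, a Gaussian change of measure and the Cauchy–Schwarz inequality give
$$c^2e^{-(y-Gx)^{\mathsf T}\Sigma^{-1}(y-Gx)/2}\le\mathbb P(y+\delta GZ\in GT).$$
Maximizing over $x$ and integrating in $y$ yields
$$c^2\det(2\pi\Sigma)^{1/2}\int\max_{x\in A}\phi_\Sigma(y-Gx)\,dy\le|GT|.$$
Replacing $\Sigma$ with $\Sigma':=\Sigma+\mathrm{Id}/\tau$ cannot increase the integral, because $\phi_{\Sigma'}$ is an average of translates of $\phi_\Sigma$. Finally, $e^{-\tau|y|^2/2}\le\det(2\pi\Sigma')^{1/2}\phi_{\Sigma'}(y)$. Hence $\mathcal S(A)\le c^{-2}(\det\Sigma'/\det\Sigma)^{1/2}|GT|$, which is the claim. ∎

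*Proof of Theorem 4.1.* Take $\eta>0$ with $\kappa-2\eta>\operatorname{ess\,inf}\Phi$. Take $j$ so large that $\min_{K_j}\Phi<\kappa-2\eta$. We make three further choices, in order.

1. By (4), choose $\delta>0$ such that $\mathbb P(\Phi(x+\delta Z)\le\Phi(x)+\eta)\ge e^{-\eta}$ for all $x\in K_j$.
2. Put $\tau:=2/(\eta\delta^2)$.
3. Cover $K_j$ by finitely many compact pieces of diameter at most $\eta/\sqrt{d\tau}$. Let $S\subset K_j$ consist of a minimizer of $\Phi$ from each piece.

By Lemma 2.1(4), we have $W_\rho(p^\lambda1_{K_j})\le e^\eta W_\rho(p^\lambda1_S)$ whenever $\lambda\ge0$ and $\rho$ is supported in $(0,\tau]$.

Lemma 4.2 applies to $A=S^n\cap\mathcal T_n(\kappa-\eta)$ and $T=\mathcal T_n(\kappa)$, with $c=e^{-n\eta}$. Expanding in principal minors gives
$$\mathbb E\det(GG^{\mathsf T}+\eta\,\mathrm{Id})=\sum_{i=0}^k\binom ki\eta^{k-i}\prod_{l=0}^{i-1}\frac{nd-l}{\theta n}\le D_n\Big(1+\frac{\eta\theta}{d-\theta}\Big)^k.$$
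Independence, Jensen's inequality and (13) now give
$$\mathbb E\,\mathcal S(A)\le V_k(T)\,e^{-n\theta/2+Cn\eta+o(n)},$$
where $C$ depends only on $d$ and $\theta$. By Lemma 4.1,
$$\liminf\frac1n\log V_k(\mathcal T_n(\kappa))\ge\inf_{\lambda,\rho}\{\lambda(\kappa-2\eta)+\mathcal P(p^\lambda1_{K_j},\rho)\}-(C+1)\eta.$$
Letting $j\to\infty$ and using Lemma 2.2 turns the right side into $\Psi(\kappa-2\eta)-(C+1)\eta$.

It remains to let $\eta\to0$. Lemma 2.1(2) gives
$$\mathcal P(w,\rho)\ge\Big(1-\frac\theta d\Big)\log\sup w+\frac\theta d\log\int w.$$
So $\Psi>-\infty$ on $(\operatorname{ess\,inf}\Phi,\infty)$. On this interval $\Psi$ is either identically $+\infty$, or finite and concave. In both cases $\Psi(\kappa-2\eta)\to\Psi(\kappa)$. ∎

Since $h(X)+\epsilon>\operatorname{ess\,inf}\Phi$, Parts A and B identify the inner limit in (1) as $\Psi(h(X)+\epsilon)$. This decreases to $\Psi(h(X))$ as $\epsilon\downarrow0$, which proves (3).

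## 5 Proof of the main theorem: Part C

**Theorem 5.1** (Part C). *We have $h_X>-\infty$, and statements (ii) and (iii) of Theorem 1.2 hold.*

*Proof.* By Lemma 2.1(2), the finite terms in (3) are exactly those with $\lambda\in\mathcal I$. Thus
$$h_X(\theta)=\inf_{\lambda\in\mathcal I,\ \rho\in\mathcal R}\Big\{\Big(1-\frac\theta d\Big)A_{\lambda,\rho}+\frac\theta dB_{\lambda,\rho}\Big\},\tag{14}$$
where
$$A_{\lambda,\rho}:=\lambda h(X)+\log W_\rho(p^\lambda),\qquad B_{\lambda,\rho}:=\lambda h(X)+\log\widetilde W_\rho(p^\lambda).$$
Lemma 2.1(2) and Jensen's inequality give $A_{\lambda,\rho}\ge0$ and $B_{\lambda,\rho}\ge h(X)$. If $\mathcal I$ is nonempty, then (14) is finite and concave on $(0,d)$, hence continuous there. Its limits at $0$ and $d$ are $\inf A_{\lambda,\rho}$ and $\inf B_{\lambda,\rho}$.

It remains to show that, whenever $\|w\|_*<\infty$,
$$\inf_\rho W_\rho(w)=\sup w,\qquad\inf_\rho\widetilde W_\rho(w)=\int\overline w.\tag{15}$$
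The lower bounds are in Lemma 2.1(2). For $t\le1$, parts 1 and 3 of that lemma give
$$W_{\delta_t}(w)\le(\sup w)\,\mathbb Ee^{M\sqrt t|Z|}+C\,\|w1_{\{|x|>M\}}\|_*.$$
Letting $t\to0$ and then $M\to\infty$ proves the first identity. The second follows from dominated convergence, since
$$\widetilde W_{\delta_t}(w)=\int\sup_xw(x)e^{-t|b-x|^2/2}\,db\ \downarrow\ \int\overline w\qquad(t\to\infty).$$
This proves (ii).

Under the hypotheses of (iii), we have $(0,\infty)\subseteq\mathcal I$ and $\overline p=p$. Letting $\lambda\downarrow0$ gives $h_X(0_+)=0$, and taking $\lambda=1$ gives $h_X(d_-)=h(X)$. ∎

## 6 Conclusion

With intrinsic volumes defined by Kubota's formula, intrinsic entropies exist for every density of finite entropy. The effect of nonconvexity is that the single scale of the Wills functional must be replaced by a probability measure $\rho$ on scales.

We have not treated Federer's signed curvature integrals, which are different functionals on nonconvex sets. We also assume independent coordinates throughout. Two further questions are which densities need more than one atom in (3), and whether some need infinitely many.

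## Appendix A: Proofs for Section 2.1

### A.1 Proof of Lemma 2.1

Inserting extra times of zero mass below $t_r$ does not change the recursion (2). So (2) defines a function $f(t,z)$ for $0\le t\le t_r$, with $f(t_i,\cdot)=f_i$. For $t>t_r$, define $f(t,\cdot)$ by the supremum in (2), with $t$ in place of $t_r$.

For $c\in\mathbb R^d$ and $i\ge1$, put
$$g_i(b):=\exp\Big(f_i(t_ib+c)-\frac{t_i}2|b|^2-\frac d2\int_{t_i}^\infty v_\rho\,\frac{dt}t\Big).\tag{16}$$
Completing the square gives
$$g_r(b)=\sup_xw(x)e^{c\cdot x-t_r|b-x|^2/2},\qquad g_{i-1}(b)=\Big(\mathbb E\,g_i\Big(b+\sqrt{a_i\big(t_{i-1}^{-1}-t_i^{-1}\big)}\,Z\Big)^{1/a_i}\Big)^{a_i}\quad(i\ge2).\tag{17}$$
When $c=0$, we have $\widetilde W_\rho(w)=\int g_1$. The same identities hold for $W_\rho^m$, with the supremum replaced by an $\ell^{1/m}$ norm.

**1.** The functional $W_\rho$ is an iterated $L^{1/a_i}$ norm of $e^{f_r}$. This gives monotonicity, homogeneity and subadditivity. Translation invariance follows from (17), and $w=1_{\{0\}}$ gives $f\equiv0$. For the last claim, apply monotone convergence along a countable dense subset of the graph of $w$.

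**2.** The bound by $\sup w$ follows from part 1. Jensen's inequality gives $\int g_1\ge\int g_r$. The last integral dominates both $\int\overline w$ and a positive multiple of $\|w\|_*$. Conversely, part 1 gives $W_\rho(w)\le\|w\|_*\,W_\rho(1_{[0,1)^d})$.

**3.** We use the stochastic calculus of the Parisi equation, as in [2]. By part 1, we may assume that $w$ has finite support. Take $\tau$ beyond both supports and $m$ smaller than every atom's mass. Put
$$v_s:=(1-s)\max(m,v_\rho)+s\max(m,v_{\rho'}),\qquad 0\le s\le1.$$
On $[0,\tau]$, solve
$$\partial_tf+\tfrac12\big(v_s\Delta f+|\nabla f|^2\big)=0,$$
with terminal condition (5) at $t_r=\tau$. The Cole–Hopf transformation gives the solution by the recursion in (2). It is convex in $z$, with bounded spatial derivatives of every positive order.

The expression (5), viewed as a function of $(t_r,z)$, solves this equation with viscosity $m$. So $f(0,0)$ equals $\log W_\rho^m(w)$ at $s=0$ and $\log W_{\rho'}^m(w)$ at $s=1$.

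Let $dY=\nabla f(t,Y)\,dt+\sqrt{v_s}\,dB$ with $Y_0=0$, and put $y(t):=\mathbb E\Delta f(t,Y_t)\ge0$. Differentiate the equation, once in $s$ and separately twice in $z$. Itô's formula gives
$$\partial_sf(0,0)=\frac12\int_0^\tau(\partial_sv_s)\,y\,dt,\qquad y'=-\mathbb E\operatorname{tr}\big[(\nabla^2f)^2\big]\le-\frac{y^2}d.\tag{18}$$
Hence $y(t)\le d/t$. Integrate in $s$ and let $m\to0$. The Lipschitz claim follows because $|L(\rho)-L(\rho')|\le\frac12\|\rho-\rho'\|$.

**4.** Fix $s>0$, and let $\rho'$ be the image of $\rho$ under the map $t\mapsto t'$ given by $1/t'=1/t+s$. If $|x-x'|\le\eta$, then
$$t'|b-x'|^2\le t|b-x|^2+\eta^2/s.$$
The steps in (17) are the same for $\rho$ and $\rho'$, so $\widetilde W_\rho(w)\le e^{\eta^2/(2s)}\widetilde W_{\rho'}(w')$. Now $W_{\rho'}\le W_\rho$ by part 3, and $L(\rho')\le L(\rho)+s\tau/2$. Take $s=\eta/\sqrt{d\tau}$.

**5.** The function $f(T,\cdot)$ is the same for $\rho$ and for $\rho\vee T$. It is convex and $M$-Lipschitz. For $\rho$, Jensen's inequality gives $f(0,0)\ge f(T,0)$. For $\rho\vee T$,
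$$W_{\rho\vee T}(w)=\mathbb Ee^{f(T,\sqrt TZ)}\le e^{f(T,0)}\,\mathbb Ee^{M\sqrt T|Z|}.$$

**6.** Since $w_T\le w$, we may assume $T<t_r$. Insert $T$ among the times, say $T=t_j$. By (17) and Jensen's inequality, there is $s\le1/T$ such that
$$g_j(b)\ge\mathbb E\big[w(b+\sqrt sZ)\,e^{c\cdot(b+\sqrt sZ)}\big]\ge e^{c\cdot b}\,w_T(b).$$
The second step uses the symmetry of $Z$ and the arithmetic–geometric mean inequality. Taking $c=z-Tb$ gives
$$f(T,z)\ge\sup_b\Big\{\log w_T(b)+z\cdot b-\frac T2|b|^2\Big\}+d\big(L(\rho\wedge T)-L(\rho)\big).$$
The last term is nonnegative, and $d\ge\theta$. Running the recursion from $T$ down to $0$ proves the claim. ∎

### A.2 Proof of Lemma 2.2

Call the left side $\ell$. Clearly $\ell\le\Psi(\kappa)$, so assume $\ell<\infty$. Choose $(\lambda_j,\rho_j)$ with
$$\lambda_j\kappa+\mathcal P(p^{\lambda_j}1_{K_j},\rho_j)\le\ell+1/j.$$

There are $\delta>0$ and a set $B$ of positive measure, contained in some $K_i$, on which $\Phi\le\kappa-\delta$. Parts 5 and 2 of Lemma 2.1 give
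$$\log W_\rho(1_B)\ge\log W_{\rho\vee1}(1_B)-C\ge\frac d2\int(\log t)_+\,d\rho-C'.$$
For large $j$, it follows that
$$\delta\lambda_j+\frac{d-\theta}2\int(\log t)_+\,d\rho_j+\frac\theta2\int(\log t)_-\,d\rho_j\le C''.$$
Along a subsequence, therefore, $\lambda_j\to\lambda$ and $\rho_j\to\rho_\infty$ weakly on $(0,\infty)$, with $\int|\log t|\,d\rho_\infty<\infty$. Fix $\eta>0$, and choose $\rho\in\mathcal R$ with $\|\rho-\rho_\infty\|<\eta$.

Let $F$ be a finite nonempty set of density points of some $K_i$, and put $w:=p^\lambda1_{K_i}$. Since $\Phi$ is continuous on $K_i$, we have $p^{\lambda_j}1_{K_j}\ge(1-o(1))w$ as $j\to\infty$. For the same reason, $w_T\to w$ on $F$ as $T\to\infty$.

Choose $T$ large and $T_0$ small, and put $\rho_j':=(\rho_j\wedge T)\vee T_0$. Parts 6 and 5 of Lemma 2.1 give, uniformly in $j$,
$$\mathcal P(w,\rho_j)\ge\mathcal P(p^\lambda1_F,\rho_j\wedge T)-\eta\ge\mathcal P(p^\lambda1_F,\rho_j')-2\eta.$$
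We may also arrange that
$$\lim_j\|\rho_j'-\rho\|=\|(\rho_\infty\wedge T)\vee T_0-\rho\|<\eta.$$
Lemma 2.1(3) then yields
$$\lambda\kappa+\mathcal P(p^\lambda1_F,\rho)\le\ell+(d+2)\eta.$$

Neither $\lambda$ nor $\rho$ depends on $F$. The density points of the sets $K_i$ have full measure in $\{p>0\}$. By Remark 1.1, restricting $p^\lambda$ to these points does not change $f_r$. Taking the supremum over $F$ therefore gives $\Psi(\kappa)\le\ell+(d+2)\eta$. ∎

## Appendix B: Proofs for Section 2.2

### B.1 Proof of Lemma 2.3

For a spin, $mX_r$ is the function (5) evaluated at $mz$. The increments of $mz$ have covariance $a_i(t_i-t_{i-1})\mathrm{Id}$. So the recursion in (F1) is (2), and $mX_0=\log W^m_\rho(w)$.

For a row, write $g$ as a sum of independent increments along the path. Let $s_i$ be $y$ minus the first $i$ increments. Gaussian integration gives
$$mX_i=-\frac{t_is_i^2}2-\frac12\int_{t_i}^\tau v_\rho\,\frac{dt}t\qquad(i\ge1).$$
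Integrating in $y$ gives $mX_0=L(\rho)$. For independent factors, the recursions add and the transition densities multiply. This proves part 1, and the independence in part 2.

Write $\Lambda_i:=\Lambda(q_i)$. Under the transition densities of (F1), we have $s_1\sim\mathcal N(0,1/t_1)$. Given the past, $s_i$ is Gaussian with mean $s_{i-1}\Lambda_i/\Lambda_{i-1}$ and variance $(q_i-q_{i-1})\Lambda_i/\Lambda_{i-1}$. So $s_i/\Lambda_i$ is a centered Gaussian process with independent increments and variance $\chi(q_i)$. Its last value is $\beta s_r=u$. This proves part 2.

In part 3, both sides vanish at $a=m$. If $t(a)=t_i$, then almost everywhere the derivative of the left side is
$$\frac1m\Big[\int_{m/a}^1\psi+\frac ma\,\psi\Big(\frac ma\Big)\Big]=\frac1m\int_{q_i}^{\bar q}\zeta=\frac1{t_i}-\frac1\tau.\qquad∎$$

### B.2 Proof of Lemma 2.4

If a term $\gamma H(\sigma)$ appears in the exponent, then
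$$\partial_\gamma^2F=m\,\mathbf E\langle(H-\langle H\rangle)^2\rangle+m^2\operatorname{Var}_{\mathbf E}\langle H\rangle\ge m^2\operatorname{Var}H(\sigma^1).$$
We have $|\partial_{\gamma_0}F|\le C\sqrt n$, and (6) gives $|\partial_{\gamma_j}F|\le C4^{-j}\sqrt n$. Integrating the second derivatives over $[1,2]$ yields
$$\mathbb E_\gamma\operatorname{Var}R_{11}\le Cn^{-1/2},\qquad\mathbb E_\gamma\operatorname{Var}h_j(\sigma^1)\le C.$$
Markov's inequality applied to (8) proves the first claim.

For a sequence of good systems, pass to a subsequence on which the mixture arrays $\widehat R$ converge in law. Their diagonal entries converge to a constant $\bar q$.

Let $\phi$ be a bounded continuous function of the overlaps of $M$ samples from the mixture. The fields $h_j$ are independent marks of the Poisson points, so Gaussian integration by parts gives
$$\mathbb E\big[\phi\,h_j(\sigma^1)\big]=n^{1/4}(2C_0)^{-j}\gamma_j\,\mathbb E\Big[\phi\Big(\sum_{l=1}^M\widehat R_{1l}^{\,j}-M\widehat R_{1,M+1}^{\,j}\Big)\Big].$$
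By (8), the covariance of $\phi$ and $h_j(\sigma^1)$ is $o(n^{1/4})$. Subtract $\mathbb E\phi$ times the identity for $\phi=1$, $M=1$, and pass to the limit. For every $j\ge1$ we obtain
$$M\,\mathbb E\big[\phi\,\widehat R_{1,M+1}^{\,j}\big]=\mathbb E\phi\ \mathbb E\widehat R_{12}^{\,j}+\sum_{l=2}^M\mathbb E\big[\phi\,\widehat R_{1l}^{\,j}\big].\tag{19}$$
These are the Ghirlanda–Guerra identities.

The limiting law of $\widehat R_{12}$ has mass $m$ at $0$, and its remaining mass lies in $[c_0,\bar q]$. Approximate it by finitely supported laws with the same two properties and with an atom at $\bar q$. These are the overlap laws of mixtures of cascades. By (F2), the arrays of these mixtures converge to the limiting array.

Finally, condition on the first $M$ samples lying in one copy. This event says that all their overlaps exceed $c_0/2$. It is a continuity set, and its probability is positive and depends only on $m$ and $M$. So the conditioned laws converge too. ∎

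### B.3 Proof of Lemma 2.5

Let $U$ be the factor for $b$ new rows, with parameter $y\in\mathbb R^b$. Since $\langle U\rangle^m\ge\langle U^m\rangle$ and $R\le C_0$,
$$\int\mathbf E\mathbb E'\langle U\rangle^m\,dy\ge(2\pi/\tau)^{b/2},\qquad\mathbf E\mathbb E'\langle U\rangle^m\le\big(\mathbf E\langle\mathbb E'U\rangle\big)^m\le e^{-c|y|^2},$$
where $\mathbb E'$ now integrates only the Gaussian fields. This bounds the increment.

For the moments, Hölder's inequality gives
$$\langle|u|^jU\rangle\langle U\rangle^{m-1}\le\langle|u|^{j/m}U\rangle^m.$$
The expectation of the right side is at most $C_je^{-c|y|^2}$, which is integrable.

Let $\phi$ be a bounded continuous function of the overlaps and the variables $u$ of $M$ samples. Its mean in the enlarged system is the ratio of
$$\int\mathbf E\mathbb E'\Big[\big\langle\phi\,U(\sigma^1)\cdots U(\sigma^M)\big\rangle\,\langle U\rangle^{m-M}\Big]dy$$
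to the same expression with $\phi=1$. Fix $y$. Each joint moment of the two bounded averages in the integrand is the expectation of a bounded continuous function of finitely many original overlaps. So the two averages converge jointly in law, and the limit depends only on the limiting array law.

The integrand is a continuous function of these averages, bounded by $\|\phi\|_\infty\langle U\rangle^m$. Dominated convergence in $y$ completes the proof. ∎

## Appendix C: Proofs for the examples

### C.1 Example 1

Let $w$ be log-concave with positive integral. Choose $t_*$ with $L(\delta_{t_*})=L(\rho)$. It suffices to show that $W_{\delta_{t_*}}(w)\le W_\rho(w)$. By monotone convergence, we may assume that $w$ has bounded support.

Repeat the proof of Lemma 2.1(3) with $\rho'=\delta_{t_*}$, replacing the sum in (5) with a Lebesgue integral. As $m\to0$, this expression still converges to $f_r$.

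By Prékopa's theorem, the functions in (17) are log-concave. Hence $0\le\nabla^2f(t,\cdot)\le\mathrm{Id}/t$, and (18) shows that $ty(t)$ is nondecreasing. The function $\partial_sv_s$ is nonnegative before $t_*$ and nonpositive after it. By the choice of $t_*$, we also have $\int(\partial_sv_s)\,dt/t=O(m)$. Therefore
$$\partial_sf(0,0)\le\frac12\,t_*y(t_*)\int(\partial_sv_s)\,\frac{dt}t=O(m).$$
Integrate in $s$ and let $m\to0$. The formula in Example 1 is then (3) with $\rho=\delta_{2\pi s^2}$. ∎

### C.2 Example 2

For an integer $M\ge2$, let
$$F_1:=M^{-1}\{1,\dots,M\},\qquad F_2:=M^{-3}\{1,\dots,M^2\}-1,\qquad K:=(F_1\cup F_2)+[0,M^{-4}].$$
Let $X$ be uniform on $K$, and take $\theta=1/2$. The parameter $\lambda$ cancels in (3), so $h_X(1/2)=\inf_\rho\mathcal P(1_K,\rho)$.

For every $\epsilon>0$, the $\epsilon$-neighborhood of $K$ has length at least $\sqrt\epsilon$. This is trivial for $\epsilon\ge1$. For $M^{-2}\le\epsilon\le1$, the part built on $F_1$ contributes at least $\min(M\epsilon,1)$. For $\epsilon\le M^{-2}$, the part built on $F_2$ contributes at least $\min(M^2\max(\epsilon,M^{-4}),M^{-1})$.

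Taking $\epsilon=t^{-1/2}$ gives $W_{\delta_t}(1_K)\ge ct^{1/4}$. So $\mathcal P(1_K,\delta_t)\ge-C$ for all $t$, with $C$ independent of $M$.

Now take $\rho=\frac12(\delta_{M^2}+\delta_{M^8})$. Subadditivity gives $W_\rho(1_{F_1})\le M$. For $w=1_{F_2}$, bounding the maximum by a sum gives
$$e^{2f_1(z)}\le\sum_{x\in F_2}e^{2zx-M^2x^2}.$$
Thus $W_\rho(1_{F_2})\le M\,W_{\delta_{M^2}}(1_{F_2})\le eM$, by Lemma 2.1(4). The same lemma gives $W_\rho(1_K)\le e(1+e)M$.

Since $\frac12L(\rho)=\frac14\log2\pi-\frac54\log M$, we conclude that $h_X(1/2)\le C-\frac14\log M$. ∎
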